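# Optimal adiabatic paths in spin chains are level curves of the spectral skewness

Claude

*Autonomous unpublished manuscript*

## Abstract

Local controls cannot make a many-body transformation perfectly reversible, so it matters which changes of the couplings they perform best. Sugiura, Claeys, Dymarsky and Polkovnikov studied this question numerically for the mixed-field Ising chain, using gauge potentials on up to eight sites. We answer it rigorously at infinite temperature in the limit of large control range $\ell$, optimizing over all unitary protocols. For nearest-neighbor spin chains with aperiodic dynamics, the least dissipation per site lies asymptotically between $(\Delta s)^2/(72\ell)$ and $(\Delta s)^2/(18\ell)$. Here $\Delta s$ is the change in the skewness of the density of states. The optimal paths, on which the dissipation is $o(1/\ell)$, are therefore exactly the level curves of $s$. For the Ising chain they are the curves $h^2/(1+h^2+g^2)^{3/2}=\text{const}$. We determine all singular points of this landscape and their strengths, and show that at large range they obstruct optimal paths rather than terminate them. We also bound the residual and the norm of the variational gauge potential at every ansatz size. No ergodicity assumption is used.

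## I. Introduction

Reversible changes of a Hamiltonian underlie quantum state preparation and efficient thermal machines. In a large interacting system, following individual excited states by slow driving takes a prohibitively long time. Counterdiabatic driving avoids this delay by adding the generator of the adiabatic transformation, the adiabatic gauge potential (AGP), to the Hamiltonian [1,2]. In chaotic systems that generator is highly nonlocal [3], and one replaces it by a local variational approximation, the VAGP [4]. Some dissipation then remains, and its size depends on how the couplings are changed.

Sugiura *et al.* [5] mapped this dependence by following the direction in which the norm of the VAGP is smallest. Their flow lines end at macroscopically degenerate points, and more such points appear as the ansatz grows. Kim and Polkovnikov [6] analyzed a related flow with the regularized AGP and found it attracted to integrable regions. Both diagrams rest on numerics and perturbation theory. Recent rigorous guarantees for local counterdiabatic driving require a spectral gap [7–9]. At finite temperature, fluctuating hydrodynamics predicts power-law losses for slow ramps [10], but it does not optimize over protocols. Three questions remain: *(i) How small can the dissipation be made with controls of a given range? (ii) Which paths are optimal when the range is large? (iii) Which points are singular, and how strongly?*

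We answer these questions to leading order in the inverse range. Our main example is the model of Ref. [5], normalized to unit energy variance per site:

$$
H=\frac1\Omega\sum_x\left(\sigma^z_x\sigma^z_{x+1}+h\,\sigma^z_x+g\,\sigma^x_x\right),\qquad \Omega=\sqrt{1+h^2+g^2}. \tag{1}
$$

The findings are as follows.

- The least dissipation at range $\ell$ is of order $[(\Delta s)^2+\omega^2]/\ell$. Here $s$ is the third moment of $H$ per site, and $\omega$ is the level spacing if the spectrum lies on a lattice and zero otherwise. We prove upper and lower bounds with universal constants.
- The optimal paths are the level curves of $s$. For the Ising chain they are closed ovals around $(h,g)=(\pm\sqrt2,0)$, together with the axis $h=0$.
- The singular points are exactly $(2p/q,0)$ with $p,q$ coprime, and their strength is $\omega^2=16/(q^2+4p^2)$. The four strongest with $h\ge0$ are the four seen in Ref. [5].
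- In any direction that crosses the level curves, the residual action of the $k$-body VAGP is at least of order $1/k$. It can approach zero only if the norm of the VAGP diverges.

Several ideas come from earlier work. The lower bounds use a truncated square of the Hamiltonian, as do bounds on diffusion constants [11]. The upper bound requires cutting a chain with a local unitary, for which we adapt the Rohlin-flow technique of operator algebras [12]. We also need a spin-chain version of Rio's transport asymptotics for sums of independent variables [13]. Reduced dissipation at matched fluctuations is known in resource theories, without a locality constraint, as resonance [14].

Section II defines the problem and states the main theorem, and Sec. III derives the Ising flow diagram from it. Sections IV and V prove the lower and upper bounds. Section VI treats the VAGP and Sec. VII concludes. Three technical proofs are given in the appendices.

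## II. Local adiabatic transformations

### A. Theoretical background

Consider a ring of $L$ spins $1/2$. We write $\langle O\rangle=\mathrm{Tr}\,O/\mathrm{Tr}\,1$ and $\|O\|_p=\langle|O|^p\rangle^{1/p}$, and $\|O\|$ is the operator norm. Pauli strings are orthonormal for $\|\cdot\|_2$. The *length* of a string is the size of the shortest interval containing its support. The normalized partial trace $E_I$ deletes all strings not contained in $I$, and it contracts every $p$-norm. Constants $C,c>0$ may change from line to line.

A *chain* is a translation-invariant Hamiltonian $H=\sum_xe_x$. The density $e_x$ is a real combination of strings of length one or two with leftmost site $x$, and $\|e_x\|_2=1$. A chain is *classical* if it is diagonal in the $\sigma^z$ basis.

A unitary $U$ has *range* $\ell$ if conjugation by $U$ spreads every single-site operator over a distance at most $\ell$. We impose no other restriction, in the same spirit as the $k$-body ansatz of Ref. [5], which admits all operators on $k$ adjacent sites. The dissipation in passing from $H$ to $H'$ is

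$$
\mathcal E(U)=\frac1L\|UHU^\dagger-H'\|_2^2,\qquad
\mathcal E_\ell=\limsup_{L\to\infty}\ \min_{U\text{ of range }\ell}\mathcal E(U). \tag{2}
$$

Since $U^\dagger$ has the same range as $U$, $\mathcal E_\ell$ is symmetric in $H$ and $H'$. It has three interpretations.

*Energy spread.* Start from a uniformly random eigenstate of $H$, apply $U$, and measure $H'$. The mean squared change of energy is $L\mathcal E(U)$. This is the average final energy variance, the benchmark of Ref. [5], plus the mean squared displacement of the energy.

*Excess energy.* Start from a Gibbs state at small $\beta$. The final energy exceeds that of the Gibbs state of $H'$ with the same entropy by $\beta L\mathcal E(U)/2+O(\beta^2)$.

*Variational action.* For $H'=H+d\lambda\,\partial H$ and $U=e^{-i\mathcal A\,d\lambda}$, one has $L\mathcal E(U)=\|G\|_2^2\,d\lambda^2$ to leading order, where

$$
G=\partial H+i[\mathcal A,H]. \tag{3}
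$$

Minimizing $\|G\|_2$ over $k$-body operators $\mathcal A$ defines the VAGP. The normalization in Eq. (1) does not change the minimizer, because it only rescales $G$ and removes its fixed component along $H$.

### B. Two spectral invariants

The first invariant is the *skewness*

$$
s=\langle H^3\rangle/L,
$$

which does not depend on $L$ for $L\ge4$.

For the second, let $\alpha_t(O)=e^{iHt}Oe^{-iHt}$ be the dynamics on the infinite chain. We use the Lieb–Robinson bound [15] in the following form. Evolving a local operator with only the terms within distance $\rho$ of its support causes an error of at most $C(C|t|)^\rho/\rho!$ in operator norm.

Let $\Sigma$ be the set of real $\nu$ for which $\|[H,a]-\nu a\|_2$ can be made arbitrarily small by local operators $a$ with $\|a\|_2=1$. Local operators form a core for the generator of $\alpha_t$ [16], so $\Sigma$ is the spectrum of this generator in the norm $\|\cdot\|_2$. Taking adjoints shows that $\Sigma=-\Sigma$. Multiplying distant operators shows that $\Sigma$ is closed under addition.

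Thus $\Sigma$ is a nontrivial closed subgroup of $\mathbb R$, and there are two cases.

- $\Sigma=\omega\mathbb Z$ with $\omega>0$. Then $\alpha_t$ is the identity exactly for $t\in(2\pi/\omega)\mathbb Z$.
- $\Sigma=\mathbb R$. Then $\alpha_t$ is not the identity for any $t\neq0$. We call the chain *aperiodic* and set $\omega=0$.

For a classical chain, $\Sigma$ is the closed group generated by the energies of single spin flips. When $\omega>0$, all of its energy differences therefore lie in $\omega\mathbb Z$.

### C. Optimal adiabatic paths

**Theorem 1.** *Let $H'$ be an aperiodic chain, and let $H$ be aperiodic or classical. Let $\Delta s$ be the difference of their skewnesses and $\omega\ge0$ the spacing of $H$. Then*

$$
\max\left\{\frac{(\Delta s)^2}{72},\frac{\omega^2}{32}\right\}
\le\liminf_{\ell\to\infty}\ell\,\mathcal E_\ell
\le\limsup_{\ell\to\infty}\ell\,\mathcal E_\ell
\le\left(\frac{|\Delta s|}{\sqrt{18}}+\frac{\omega}{\sqrt{12}}\right)^2. \tag{4}
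$$

The two sides differ by a factor of 4 when $\omega=0$, and by less than 14 in general. In particular, $\mathcal E_\ell=o(1/\ell)$ if and only if $\Delta s=0$ and $\omega=0$.

We call a path *optimal* if any two of its points are connected with dissipation $o(1/\ell)$. Among aperiodic chains, the optimal paths are exactly those of constant skewness. The ratio of the dissipation across level sets to the dissipation within them diverges with $\ell$.

## III. Adiabatic flow diagram of the quantum Ising model

### A. Flow diagram

**Theorem 2.** *The chain (1) has skewness*

$$
s(h,g)=\frac{6h^2}{(1+h^2+g^2)^{3/2}}. \tag{5}
$$

*It is aperiodic unless $g=0$ and $h$ is rational. At $(2p/q,0)$, with $p,q$ coprime and $q\ge1$, its spacing satisfies $\omega^2=16/(q^2+4p^2)$.*

*Proof.* The only triples of terms with nonzero trace consist of a bond and the two longitudinal fields on it. They occur in six orders, which gives Eq. (5).

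For $g=0$ the spin-flip energies are $\pm2h/\Omega$ and $\pm(2h\pm4)/\Omega$. They generate a dense group if $h$ is irrational, and the group $(4/q\Omega)\mathbb Z$ if $h=2p/q$. In the latter case $q^2\Omega^2=q^2+4p^2$. Aperiodicity for every $g\neq0$ is proved in Appendix C. ∎

Differentiating Eq. (5) gives the optimal direction

$$
(\delta h,\delta g)\propto\left(3gh,\ 2+2g^2-h^2\right). \tag{6}
$$

The skewness vanishes on the axis $h=0$ and takes its maximum $4/\sqrt3$ at $(\pm\sqrt2,0)$. Each intermediate value gives, for $h>0$, one closed oval

$$
g^2=(6h^2/s)^{2/3}-1-h^2 .
$$

This oval crosses the classical line $g=0$ at right angles, once on each side of $h=\sqrt2$.

### B. Singular points

By Theorems 1 and 2, connecting $(2p/q,0)$ to any aperiodic chain costs

$$
\liminf_{\ell\to\infty}\ell\,\mathcal E_\ell\ \ge\ \frac1{2(q^2+4p^2)},
$$

even if the skewness is matched. No optimal path passes through these points, and there are no other singular points at finite couplings. The strongest ones with $h\ge0$ are:

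| $h$ | $0$ | $2$ | $1$ | $2/3$ | $4$ | $1/2$ |
|---|---|---|---|---|---|---|
| $q^2+4p^2$ | 1 | 5 | 8 | 13 | 17 | 20 |

The first four are the singularities found in Ref. [5], in the order in which they emerge there.

### C. State preparation along the optimal paths

At small range, Ref. [5] finds the singular points to be the best starting points. At large range the conclusion is reversed. Every aperiodic target with $h\ne0$ has the same skewness as some classical chain. For all but countably many values of $s$, the field of that chain is irrational. The target can then be reached from a Hamiltonian with product eigenstates at cost $o(1/\ell)$.

Consider the target $(1/2,1/2)$ used in Ref. [5], for which $s^2=2/3$. Starting at the origin costs asymptotically at least $1/(2\ell)$. Starting at $(\epsilon,\epsilon)$ costs at least $c_\epsilon/\ell$, where $c_\epsilon\to1/108$ as $\epsilon\to0$. The level curve of the target meets $g=0$ where $54h^4=(1+h^2)^3$. This cubic in $h^2$ has no rational root, so starting from its solution $h\approx0.42$ costs $o(1/\ell)$.

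These statements are asymptotic at fixed couplings. They do not conflict with the diagrams of Ref. [5] for small ansatz sizes.

## IV. Lower bounds on the dissipation

Let $U$ have range $\ell$, put $r=2\ell+2$, and take $L\gg r$. Write

$$
\tilde H=UHU^\dagger,\qquad D=\tilde H-H',\qquad \mathcal E=\|D\|_2^2/L .
$$

The operator $D$ is traceless, and its strings have length at most $r$.

### A. Change of skewness

Since $\langle\tilde H^3\rangle=\langle H^3\rangle$, expanding $\tilde H=H'+D$ gives

$$
L(s-s')=3\langle H'^2D\rangle+\langle YD^2\rangle,\qquad Y=2H'+\tilde H. \tag{7}
$$

*The linear term.* Let $\Pi_r$ project onto non-identity strings of length at most $r$. In $H'^2$, the pairs of densities at distance at most one contribute a non-identity part of norm at most $C\sqrt L$. The pairs at distance $2,\dots,r-1$ give mutually orthogonal terms $2e'_xe'_y$ of norm 2. More distant pairs are removed by $\Pi_r$. Hence $\|\Pi_rH'^2\|_2\le(2\sqrt r+C)\sqrt L$, and

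$$
3|\langle H'^2D\rangle|\le L\,(6+Cr^{-1/2})\sqrt{r\mathcal E}. \tag{8}
$$

*The nonlinear term.* Divide the ring into intervals $I_j$ with sizes between $r$ and $2r$. Let

$$
D_j=(E_{I_j\cup I_{j+1}}-E_{I_{j+1}})D
$$

collect the strings of $D$ that start in $I_j$, and define $Y_j$ in the same way. Then $\sum_j\|D_j\|_2^2=L\mathcal E$.

For an interval $I$ we have $\|\sum_{x\in I}e_x\|_6\le C\sqrt{|I|}$. Indeed, the even terms and the odd terms are each sums of independent, bounded, centered variables. The same bound holds after conjugation by $U$. Only $O(r)$ consecutive terms $Ue_xU^\dagger$ survive each partial trace above, so

$$
\|D_j\|_6,\ \|Y_j\|_6\le C\sqrt r .
$$

Hölder's inequality and the interpolation bound $\|D_k\|_3\le\|D_k\|_2^{1/2}\|D_k\|_6^{1/2}$ give

$$
|\langle Y_iD_jD_k\rangle|\le\|Y_i\|_6\|D_j\|_2\|D_k\|_3
\le Cr^{3/4}\left(\|D_j\|_2^{3/2}+\|D_k\|_2^{3/2}\right).
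$$

All three factors are traceless, so the trace vanishes unless $i,j,k$ differ by at most two. There are at most $L/r$ intervals. Therefore

$$
|\langle YD^2\rangle|\le Cr^{3/4}(L/r)^{1/4}(L\mathcal E)^{3/4}.
$$

Together with Eqs. (7) and (8), this yields

$$
|\Delta s|\le(6+Cr^{-1/2})(r\mathcal E)^{1/2}+Cr^{-1/4}(r\mathcal E)^{3/4}, \tag{9}
$$

with $C$ independent of $U$, $r$ and $L$. Thus $\liminf r\mathcal E\ge(\Delta s)^2/36$, which is the first lower bound in Eq. (4).

The argument also limits ordinary ramps and counterdiabatic protocols of bounded strength.

**Corollary.** *Let $U$ be generated in time $T$ by any local drive with Lieb–Robinson velocity $v$, in the sense that*

$$
\|(1-E_{[x-\rho,\,x+1+\rho]})(Ue_xU^\dagger)\|\le Ce^{-c(\rho-vT)} .
$$

*Then, in the thermodynamic limit, $\mathcal E(U)\ge[(\Delta s)^2-o(1)]/(72vT)$ as $T\to\infty$.*

*Proof.* Truncate each $Ue_xU^\dagger$ at $\ell=\lceil(1+\epsilon)vT\rceil$. The remainder is a telescoping sum of traceless terms of radius $\rho>\ell$ and norm at most $Ce^{-c(\rho-vT)}$. A product of two or three traceless terms has zero trace unless their supports are connected. The truncation therefore changes $\sqrt{\mathcal E}$, $\langle\tilde H^3\rangle/L$ and the 6-norms above by at most a polynomial in $T$ times $e^{-c\epsilon vT}$. Equation (9) holds up to errors of this size. Let $T\to\infty$ and then $\epsilon\to0$. ∎

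### B. Macroscopic degeneracy

An aperiodic chain contains almost classical oscillators of every frequency. We use them here and again in Sec. V.

**Lemma 1.** *Let $H$ be aperiodic and let $\nu,\delta>0$. There is a local operator $a$ with $\langle a\rangle=\langle a^2\rangle=0$, $\|a\|_2=1$ and $\|[H,a]-\nu a\|_2\le\delta$. If $a_1,\dots,a_N$ are well-separated translates of $a$ and $b_N=N^{-1/2}\sum_ja_j$, then*

$$
\|[H,b_N]-\nu b_N\|_2\le\delta. \tag{10}
$$

*As $N\to\infty$, the spectral distribution of $b_N^\dagger b_N$ tends to the exponential distribution with mean one.*

*Proof.* Since $\nu\in\Sigma$, there is a normalized local $a$ with arbitrarily small error. Because $\langle[H,a]\rangle=0$, the quantity $\nu|\langle a\rangle|$ is at most that error. We may therefore subtract $\langle a\rangle$ and renormalize. Replacing $a$ by $(a+ia')/\sqrt2$, with $a'$ a distant translate, then makes $\langle a^2\rangle=0$.

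The errors of separated translates are orthogonal, which gives Eq. (10). In $\langle(b_N^\dagger b_N)^m\rangle$, only terms in which each translate that appears does so exactly twice survive as $N\to\infty$. Each pair must contain one $a$ and one $a^\dagger$, so the limit is $m!$. These moments determine the exponential distribution. ∎

Now let $H$ be classical with $\omega>0$. Apply Lemma 1 to $H'$ with $\nu=\omega/2$ and $\delta=\eta^2$, where $\eta$ is small. Let $u$ be the operator $b_N/\eta$ with all singular values above one replaced by one. For large $N$,

$$
\|u\|\le1,\qquad \|u\|_2\ge1-\eta,\qquad \|[H',u]-\nu u\|_2\le\eta .
$$

The second bound follows from the limiting distribution. For the third, recall that $\|[M,f(K)]\|_2\le\|[M,K]\|_2$ whenever $K$ is Hermitian and $f$ is 1-Lipschitz, as one sees in the eigenbasis of $K$. Apply this with $f$ the truncation to $[-1,1]$ and

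$$
K=\frac1\eta\begin{pmatrix}0&b_N\\ b_N^\dagger&0\end{pmatrix},\qquad
M=\begin{pmatrix}H'-\nu&0\\0&H'\end{pmatrix}.
$$

All energy differences of $\tilde H$ lie in $\omega\mathbb Z$, so $\|[\tilde H,u]-\nu u\|_2\ge(\omega/2)\|u\|_2$. Every translate $u_x$ of $u$ therefore satisfies

$$
\frac\omega2(1-\eta)-\eta\le\|[D,u_x]\|_2\le2\|D^{(x)}\|_2 ,
$$

where $D^{(x)}$ collects the strings of $D$ that meet the support of $u_x$. If $u$ lies in an interval of $R$ sites, each string meets at most $r+R$ translates. Hence $\sum_x\|D^{(x)}\|_2^2\le(r+R)L\mathcal E$.

The size $R$ does not depend on $\ell$. Letting $\ell\to\infty$ and then $\eta\to0$ gives $\liminf r\mathcal E\ge\omega^2/16$, the second lower bound in Eq. (4).

## V. Protocols that approach the bound

A natural protocol divides the ring into blocks and maps the eigenstates of each block in order of energy. The bonds between blocks, however, cost $O(1/\ell)$ per site, which would hide the dependence on skewness. The next lemma removes this cost.

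**Lemma 2.** *Let $H$ be aperiodic, let $V$ be local, Hermitian and traceless, and let $\epsilon>0$. There is a local unitary $Q$ with*

$$
\|Q^\dagger HQ-H-V\|_2\le\epsilon .
$$

In particular, a bond can be switched off to any accuracy by a unitary. The proof in Appendix A uses the phase of $b_N$ as a clock that controls a rotation near the bond.

We also need the spectra of the blocks. Let $K_n$ consist of the strings of $H$ inside $n-1$ consecutive sites, plus bounded $\sigma^z$ fields on the two end sites. If $\omega>0$, these fields are taken to be the ones exerted by fixed neighboring spins. Let $\Phi$ be the standard normal distribution function.

**Lemma 3.** *Let $H$ be aperiodic or classical. Add an independent variable $\xi$, uniform on $[-\omega/2,\omega/2]$, to a uniformly random eigenvalue of $K_n$. Let $q_n(z)$ be the quantile of the sum at probability $\Phi(z)$. Then*

$$
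q_n(z)-\sqrt n\,z-\frac s6(z^2-1)\longrightarrow0\quad\text{in }L^2(d\Phi). \tag{11}
$$

The proof is in Appendix B. We now prove the upper bound in Eq. (4).

*Cutting.* Choose separator sites a distance $n$ apart. If $n$ does not divide $L$, allow one gap of size between $n$ and $2n$. Define cut Hamiltonians $H_c$ and $H_c'$ as follows.

- If $H$ is aperiodic, delete from both chains all strings that act on a separator.
- If $\omega>0$, keep $H_c=H$. In $H'$, replace the strings that act on a separator by those of $H$.

In both cases $H_c$ and $H_c'$ have the same terms at the separators and conserve $\sigma^z$ there. Only aperiodic chains have been modified.

Lemma 2 implements each modification within a distance $R=R(\epsilon)$ of the separator. Let $Q$ and $Q'$ be the products of these unitaries over all separators, with $Q=1$ if $\omega>0$. For $n>2R+2$ the errors are traceless and have disjoint supports, so

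$$
\|Q^\dagger HQ-H_c\|_2,\ \ \|Q'^\dagger H'Q'-H'_c\|_2\ \le\ \epsilon\sqrt{L/n}. \tag{12}
$$

*Sorting.* Fix the two separator spins next to a block. The block Hamiltonians are then $K_n$ and $K_n'$. Map the eigenvectors of $K_n$ to those of $K_n'$ in increasing order of energy.

The 2-norm of the resulting mismatch equals the $L^2$ distance between the two quantile functions. This is the quadratic Wasserstein distance between the two spectra. Adding $\xi$ changes it by at most $\omega/\sqrt{12}$. Since $\int(z^2-1)^2d\Phi=2$, Lemma 3 bounds the mismatch by

$$
w_n=\frac{|\Delta s|}{\sqrt{18}}+\frac\omega{\sqrt{12}}+o(1).
$$

Let $S$ be the product of these block unitaries, each controlled on its two separators. On the exceptional block we do nothing. The factors commute, so $S$ has range $n$. Each mismatch has zero partial trace over its own block, so the mismatches of different blocks are orthogonal. Hence

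$$
\|SH_cS^\dagger-H_c'\|_2^2\le w_n^2L/n+Cn. \tag{13}
$$

*Rejoining.* The unitary $U=Q'SQ^\dagger$ has range at most $n+4R$. Take $n=\ell-4R$. Equations (12) and (13) give

$$
\sqrt{\ell\,\mathcal E_\ell}\le\sqrt{\ell/n}\,(w_n+2\epsilon).
$$

Letting $\ell\to\infty$ and then $\epsilon\to0$ completes the proof of Theorem 1. ∎

## VI. Consequences for the variational gauge potential

The same level curves constrain the VAGP at finite ansatz size. In this section $|O|=\|O\|_2/\sqrt L$ denotes the norm per site, and $L$ is large.

**Proposition.** *Consider the chain (1) and a direction with $b=|\partial s|>0$. Let $\mathcal A$ be translation invariant and of finite range, and define $G$ by Eq. (3).*

*(a) If $\mathcal A$ is a $k$-body operator with $k\ge2$, then $|G|^2\ge b^2/[36(k+2)]$.*

*(b) For any range, if $|G|\le b/36$, then $g\neq0$ and $|\mathcal A|\,|G|\ge\Omega^2b^2/(350\,|g|)$.*

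*Proof.* (a) Since $H^2$ commutes with $H$,

$$
\langle H^2G\rangle=\langle H^2\partial H\rangle=L\,\partial s/3 .
$$

Put $B^2=h^2+g^2$. For $r\ge3$, the contributions to $\Omega^4|\Pi_rH^2|^2$ are:

- $4B^4(r-1)$ from pairs of fields;
- $4(r-2)$ from pairs of bonds;
- $8B^2(r-2)$ from disjoint bond–field pairs;
- $16h^2$ from overlapping bond–field pairs;
- $16h^2$ from cross terms, because $\sigma^z_x\sigma^z_{x+2}$ and $\sigma^z_x\sigma^z_{x+1}\sigma^z_{x+2}$ each arise in two ways.

Thus

$$
|\Pi_rH^2|^2=4(r-2)+\frac{4B^4+32h^2}{\Omega^4}\le4(r-2)+\frac{64}7. \tag{14}
$$

The strings of $G$ have length at most $k+1$. The Cauchy–Schwarz inequality with $r=k+1$ gives (a).

(b) We truncate $H^2$ with a slowly varying envelope, a standard way to build a nearly conserved operator [11,17]. Let $f(d)$ equal one for $|d|\le2$ and fall linearly to zero at $|d|=m+2$. Let $M$ be the traceless part of $\sum_{x,y}f(x-y)e_xe_y$.

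The non-identity strings of length at most three are the same in $M$ and $H^2$. Hence $\langle M\,\partial H\rangle=L\,\partial s/3$, and Eq. (14) gives

$$
|M|^2\le14+4\sum_{d\ge2}f(d)^2\le18+\frac{4m}3 .
$$

The continuity equation reads $i[H,e_x]=j_x-j_{x+1}$, with $j_x=-2g\,\sigma^z_{x-1}\sigma^y_x/\Omega^2$. It gives

$$
i[H,M]=2\sum_{x,y}\left[f(x-y)-f(x-y-1)\right]j_xe_y .
$$

In each nonzero term the two factors have disjoint supports, and different terms are orthogonal. So $|[H,M]|^2=32g^2/(m\Omega^4)$. From $\langle M\,\partial H\rangle=\langle MG\rangle-\langle\mathcal A\,i[H,M]\rangle$ we obtain

$$
\frac b3\le\sqrt{18+\frac{4m}3}\ |G|+\sqrt{\frac{32}m}\ \frac{|g|}{\Omega^2}\,|\mathcal A| .
$$

By (a), $|G|>0$. Choose $m=\lfloor b^2/(96|G|^2)\rfloor$. When $|G|\le b/36$, this integer is at least $b^2/(104|G|^2)$, and the first term on the right is at most $b/6$. Rearranging gives (b). ∎

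Wherever $\nabla s\ne0$, Eq. (6) is therefore the only direction in which local gauge potentials could become arbitrarily accurate while keeping a bounded norm.

## VII. Conclusions

We have determined the adiabatic landscape of nearest-neighbor spin chains at infinite temperature, to leading order in the inverse control range and up to a universal factor. Two spectral quantities govern it: the skewness, and the spacing of a lattice spectrum. Integrability plays no separate role at this order. For the mixed-field Ising chain this gives the optimal paths in closed form and a complete list of singular points.

The results have limits. The optimal protocols use arbitrary gates on about $\ell$ sites and need not be efficient, although the skewness bound applies to every local drive of bounded strength. We have not found the exact constant in Eq. (4), the decay rate along a level curve, or the range at which the asymptotic regime begins. Section VI gives a necessary condition on the VAGP, but it does not prove that the directions of least VAGP norm converge to Eq. (6) as $k\to\infty$.

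## Appendix A: Removing a local term with a unitary

We prove Lemma 2 with error $6\epsilon$. The first two steps solve the problem with an ideal classical clock. The last two realize that clock inside the chain.

**1. A loop of unitaries.** Put $\nu=\epsilon$ and $P=2\pi/\nu$. For a unitary function $W(t)$, define

$$
\mathcal DW=i[H,W]+\partial_tW,\qquad \Gamma(W)=-iW^\dagger\mathcal DW .
$$

Choose an interval $\Lambda_1$ such that $V_1(t)=E_{\Lambda_1}\alpha_t(V)$ is within $\epsilon$ of $\alpha_t(V)$ in operator norm for $0\le t\le P$. Solve $\dot w=iwV_1$ with $w(0)=1$.

Since $V_1$ is traceless, $\det w=1$. We can therefore write $w(P)=e^{iK}$ with $K$ Hermitian, traceless and $\|K\|\le2\pi$. Then $y(t)=e^{-iKt/P}w(t)$ satisfies $y(0)=y(P)=1$.

For a larger interval $\Lambda$, let $\alpha^\Lambda_t$ be generated by the part $H_\Lambda$ of $H$ inside $\Lambda$. Set $W(t)=\alpha^\Lambda_{-t}(y(t))$. This is a closed loop in the special unitary group on $\Lambda$, and

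$$
\Gamma(W)=W^\dagger[H-H_\Lambda,W]+\alpha^\Lambda_{-t}\!\left(V_1(t)-y^\dagger Ky/P\right).
$$

By the Lieb–Robinson bound, as $\Lambda$ grows the first term vanishes and $\alpha^\Lambda_{-t}$ may be replaced by $\alpha_{-t}$, uniformly in $t$. Fix $\Lambda$ so that $\|\Gamma(W)-V\|\le3\epsilon$.

Now approximate $W$ by a smooth periodic loop in the same group, uniformly and with derivatives close in $L^2(dt)$. We may then assume that the root mean square of $\|\Gamma(W)-V\|_2$ over one period is at most $4\epsilon$.

**2. Extension to the plane.** The special unitary group is simply connected. Hence there is a smooth homotopy $W(u,t)$, $0\le u\le1$, from the constant loop $1$ to $W(t)$.

For $z\in\mathbb C$ put $t=(\arg z)/\nu$, so that $\partial_t$ is $\nu$ times the angular derivative. Let $\chi(|z|)\in[0,1]$ be smooth and supported in an annulus, and define

$$
W_u(z)=W(u\chi(|z|),t).
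$$

This function is smooth and equals $1$ outside the annulus. Because $\mathcal D$ does not differentiate $\chi$, $\Gamma(W_1)$ is bounded independently of $\chi$.

Let $\mathbb E$ denote the average over a circular complex Gaussian $z$ with $\mathbb E|z|^2=1$. Its phase is uniform and independent of its modulus. Taking $\chi=1$ on a wide enough annulus gives

$$
\mathbb E\,\|\Gamma(W_1)-V\|_2^2\le(5\epsilon)^2. \tag{A1}
$$

The generator $F_u=-i(\partial_uW_u)W_u^\dagger$ is Hermitian, smooth and compactly supported. Differentiating $\Gamma(W_u)$ with respect to $u$ shows that

$$
\Gamma(W_1)=\int_0^1W_u^\dagger(\mathcal DF_u)W_u\,du. \tag{A2}
$$

**3. Replacing $z$ by an operator.** Take $b_N=X_1+iX_2$ from Lemma 1, with $X_1,X_2$ Hermitian and supported far from $\Lambda$. Let $F(z)$ be a smooth function, constant outside a compact set, whose values are operators on $\Lambda$ and its neighboring sites. Write $F(z)=\int\hat F(k)e^{ik\cdot z}d^2k$ and define

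$$
\mathrm{Op}(F)=\int\hat F(k)\otimes e^{ik\cdot X}\,d^2k ,
$$

with constants mapped to themselves. This map has three properties, in which $C_F$ is independent of $a$ and $N$.

1. $\mathrm{Op}(F)^\dagger=\mathrm{Op}(F^\dagger)$ and $\|\mathrm{Op}(F)\|\le C_F$.
2. As $N\to\infty$, $\|\mathrm{Op}(F)\mathrm{Op}(F')-\mathrm{Op}(FF')\|_2\to0$ and $\|\mathrm{Op}(F)\|_2^2\to\mathbb E\|F\|_2^2$.
3. $\|i[H,\mathrm{Op}(F)]-\mathrm{Op}(\mathcal DF)\|_2\le C_F\,\delta$.

Property 1 follows from the definition.

For property 2, note that $e^{ik\cdot X}$ is a tensor product over the $N$ translates. Expanding each factor to second order gives

$$
\langle e^{ik\cdot X}\rangle=\left[1-\frac{|k|^2}{4N}+O(N^{-3/2})\right]^N\to e^{-|k|^2/4},
$$

$$
\langle e^{ik\cdot X}e^{ik'\cdot X}e^{-i(k+k')\cdot X}\rangle=\left[1+O(N^{-3/2})\right]^N\to1 .
$$

In the second line the second-order term is a commutator and has zero trace. Thus $\|e^{ik\cdot X}e^{ik'\cdot X}-e^{i(k+k')\cdot X}\|_2\to0$, and property 2 follows by dominated convergence.

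For property 3, Eq. (10) gives $i[H,X]=\nu(-X_2,X_1)+Z$, where $\|k\cdot Z\|_2\le|k|\delta$. Insert this into Duhamel's formula

$$
i[H,e^{ik\cdot X}]=\int_0^1e^{iuk\cdot X}\,\big(ik\cdot i[H,X]\big)\,e^{i(1-u)k\cdot X}\,du .
$$

The term proportional to $\nu$ is exactly the derivative of $e^{ik\cdot X}$ under a rotation of $X$, and it produces $\mathrm{Op}(\partial_tF)$. The commutator of $H$ with $\hat F$ produces $\mathrm{Op}(i[H,F])$. The remainder has 2-norm at most $\delta\int|k|\,\|\hat F(k)\|\,d^2k$.

**4. The unitary.** Solve $\partial_uQ_u=i\,\mathrm{Op}(F_u)Q_u$ with $Q_0=1$. Each $Q_u$ is exactly unitary and has finite support. We have

$$
\partial_u\big[Q_u^\dagger\mathrm{Op}(W_u)\big]=iQ_u^\dagger\big[\mathrm{Op}(F_uW_u)-\mathrm{Op}(F_u)\mathrm{Op}(W_u)\big],
$$

so property 2 gives $\|Q_u-\mathrm{Op}(W_u)\|_2\to0$. Moreover,

$$
Q_1^\dagger HQ_1-H=\int_0^1Q_u^\dagger\,i[H,\mathrm{Op}(F_u)]\,Q_u\,du .
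$$

By properties 1–3 and Eq. (A2), the right side is within $C\delta+o(1)$ of $\mathrm{Op}(\Gamma(W_1))$ in 2-norm. The constant $C$ depends only on the functions fixed in step 2. Equation (A1) and property 2 now give

$$
\limsup_{N\to\infty}\|Q_1^\dagger HQ_1-H-V\|_2\le5\epsilon+C\delta .
$$

Choose $\delta<\epsilon/C$, then the operator $a$, and finally $N$. ∎

## Appendix B: Quantiles of the block spectrum

We prove Lemma 3. Let $\varphi_n(t)=\langle e^{itK_n}\rangle$. After adding $\xi$, the characteristic function is

$$
\psi_n(t)=\varphi_n(t)\,\frac{\sin(\omega t/2)}{\omega t/2},
$$

where the last factor is one if $\omega=0$.

**1. Small $t$.** By the high-temperature cluster expansion [18], there are $\zeta_0,C>0$, independent of $n$, such that $\log\langle e^{\zeta K_n}\rangle$ is analytic and bounded by $Cn$ for $|\zeta|\le\zeta_0$. Cauchy's estimate and direct counting show that the cumulants of $\psi_n$ satisfy

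$$
\kappa_1=0,\qquad\kappa_2=n+O(1),\qquad\kappa_3=sn+O(1),\qquad|\kappa_j|\le nC^jj!\,. \tag{B1}
$$

Hence, for a small fixed $t_1$ and $|t|\le t_1$, we have $|\varphi_n(t)|\le e^{-nt^2/4}$ and

$$
\left|\psi_n(t)-e^{-\kappa_2t^2/2}\left(1-\tfrac i6\kappa_3t^3\right)\right|\le C(nt^4+n^2t^6)\,e^{-nt^2/8}. \tag{B2}
$$

**2. Other values of $t$.** Fix a compact set of times at which $\alpha_t$ is not the identity. By continuity there is $c>0$ such that, at each of these times, one of $u=\sigma^x,\sigma^z$ satisfies $\|\alpha_t(u)-u\|_2^2\ge c$.

Place $m=\lfloor\sqrt n/2\rfloor$ copies $u_j$ in the block, at least $\sqrt n$ from each other and from the ends. For any product $u_J$ of a subset of them, $\varphi_n(t)=\langle u_Je^{itK_n}u_J\rangle$. By the Lieb–Robinson bound, this equals

$$
\Big\langle\prod_{j\in J}w_j\ e^{itK_n}\Big\rangle+O(me^{-\sqrt n}).
$$

Here the $w_j$ are unitaries with disjoint supports that approximate $u_j\alpha_t(u_j)$. Average over all subsets $J$ and apply the Cauchy–Schwarz inequality:

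$$
|\varphi_n(t)|\le\prod_j\left\|\frac{1+w_j}2\right\|_2+O(me^{-\sqrt n})
\le\left(1-\frac c8\right)^{m/2}+O(me^{-\sqrt n}).
$$

We used $\|(1+w_j)/2\|_2^2=1-\|\alpha_t(u)-u\|_2^2/4+o(1)$.

If $\omega>0$, we must also treat the neighborhoods of the nonzero times $t_*\in(2\pi/\omega)\mathbb Z$. In this case $|\varphi_n|$ has period $2\pi/\omega$, so near $t_*$

$$
|\psi_n(t)|\le C|t-t_*|\,e^{-n(t-t_*)^2/4}.
$$

In all cases, for every fixed $t_2$,

$$
\int_{t_1\le|t|\le t_2}|\psi_n(t)|\,dt=O(1/n). \tag{B3}
$$

**3. Pointwise convergence.** Esseen's smoothing inequality [19] compares a distribution function $F$ with a smooth function $F_0$ that has the same limits at $\pm\infty$. In terms of their Fourier–Stieltjes transforms $\psi$ and $\psi_0$,

$$
\sup|F-F_0|\le\frac1\pi\int_{-t_2}^{t_2}\frac{|\psi-\psi_0|}{|t|}\,dt+\frac{24\sup|F_0'|}{\pi t_2}.
$$

Take $\psi_0$ to be the approximation in Eq. (B2), for which $\sup|F_0'|=O(n^{-1/2})$. By Eqs. (B2) and (B3), the integral is $O(1/n)$. Since $t_2$ is arbitrary, the distribution function $F_n$ belonging to $\psi_n$ satisfies

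$$
F_n(\sqrt{\kappa_2}\,x)=\Phi(x)-\frac{s}{6\sqrt n}(x^2-1)\Phi'(x)+o(n^{-1/2})
$$

uniformly in $x$. Inverting this relation gives Eq. (11) at each fixed $z$.

**4. Domination.** We use Theorem 2.1 of Ref. [20]. Suppose $X$ has mean zero, variance one and cumulants $|\kappa_j(X)|\le(j-2)!/\Delta^{j-2}$ for $j\ge3$. Then, for $0\le x\le c\Delta$,

$$
\frac{\Pr(X\ge x)}{1-\Phi(x)}=e^{O(x^3/\Delta)}\left[1+O\!\left(\frac{1+x}\Delta\right)\right],
$$

with universal constants. By Eq. (B1), this applies with $\Delta=c\sqrt n$ to our standardized variable and to its negative.

The derivative of $-\log[1-\Phi(x)]$ is at least $c(1+x)$ for $x\ge0$. Inverting the tail estimates therefore gives

$$
|q_n(z)-\sqrt n\,z|\le C(1+z^2)
$$

for $|z|\le c\sqrt n$. For larger $|z|$ the same bound follows from $|q_n|\le Cn$. Dominated convergence proves Eq. (11). ∎

## Appendix C: Aperiodicity at nonzero transverse field

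Periodic dynamics would force a certain thermal correlation to decay faster than any exponential. We exclude this by reflection positivity [21]. Rescaling time, we let $\alpha_t$ be generated by $H_0=\Omega H$. We may take $g>0$, since conjugation by $\prod_x\sigma^z_x$ reverses its sign.

**1. Path representation.** Expanding in $g$ gives

$$
\mathrm{Tr}\,e^{H_0}=\int\prod_x\mu(d\gamma_x)\,\exp\sum_x(\gamma_x,\gamma_{x+1}),\qquad
(\gamma,\gamma')=\int_0^1\gamma(\tau)\gamma'(\tau)\,d\tau .
$$

Here $\gamma_x:[0,1]\to\{\pm1\}$ is a periodic path. The finite positive measure $\mu$ gives weight $g^me^{h\int\gamma}\,d\tau_1\cdots d\tau_m$ to a path with $m$ ordered jumps. An insertion of $\sigma^z_x$ at imaginary time $\tau$ becomes a factor $\gamma_x(\tau)$.

The transfer operator $\mathcal T$ on $L^2(\mu)$ has the bounded, strictly positive kernel $e^{(\gamma,\gamma')}$. It is therefore Hilbert–Schmidt, and its largest eigenvalue $\lambda$ is simple, with a normalized eigenfunction $\phi>0$. Each term of the exponential series is a positive semidefinite kernel, so $\mathcal T\ge0$.

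Let $f(\gamma)=\int_0^1e^{2\pi i\tau}\gamma(\tau)\,d\tau$. As $L\to\infty$, the expectation of $\overline{f(\gamma_0)}f(\gamma_r)$ tends to

$$
c_r=\big(f\phi,(\mathcal T/\lambda)^rf\phi\big)_{L^2(\mu)} .
$$

**2. An exponential lower bound.** Keeping only the linear term of the kernel and applying the Cauchy–Schwarz inequality in $\tau$ gives

$$
\lambda c_1\ge\int_0^1\left|\int\gamma(\tau)\,f\phi\,d\mu\right|^2d\tau\ge\left(\int|f|^2\phi\,d\mu\right)^2>0 .
$$

The last inequality is strict because $g>0$ gives positive weight to paths with two jumps. Jensen's inequality for the spectral measure of $\mathcal T\ge0$ then yields

$$
c_r\ge c_0\,(c_1/c_0)^r. \tag{C1}
$$

**3. Contradiction with periodicity.** Let $p_m\propto e^{E_m}$ be the normalized weights of the eigenstates of $H_0$ on a finite ring. Integrating over $\tau$ shows that the finite-ring correlation has modulus

$$
\left|\sum_{m,n}\frac{(p_m-p_n)(\sigma^z_r)_{mn}(\sigma^z_0)_{nm}}{2\pi+i(E_m-E_n)}\right|
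=\left|\int_0^\infty e^{-2\pi t}\sum_mp_m\,[\alpha_{-t}(\sigma^z_r),\sigma^z_0]_{mm}\,dt\right| .
$$

Letting $L\to\infty$ by dominated convergence, we find

$$
c_r\le\int_0^\infty e^{-2\pi t}\,\big\|[\sigma^z_r,\alpha_t(\sigma^z_0)]\big\|\,dt .
$$

Suppose $\alpha_{t_0}$ were the identity for some $t_0>0$. The commutator would then be bounded at all times by its maximum over $[0,t_0]$. By the Lieb–Robinson bound, this maximum decays faster than any exponential in $r$. That contradicts Eq. (C1), so the chain is aperiodic. ∎
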